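# Yrast states of attractive Fermi rings from one to two dimensions: Lieb–Liniger spectrum, fragmentation and vortex pairs

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the yrast energies and pair correlations of the attractive Hubbard model on a large, dilute $L\times W$ torus, rigorously and for every $U<0$. For a fixed number $M$ of pairs, the crossover from one to two dimensions is described by the Lieb–Liniger gas with coupling $c=2\pi L/(W\ln W)$. For $M$ proportional to $\ln W$, the yrast states become mixtures of Gross–Pitaevskii minimizers at fixed momentum. These are dark solitons when $M/\ln W$ is small and a single vortex–antivortex pair when it is large. In both regimes the pair condensate is fragmented between the umklapp points.

## I. Introduction

An yrast state has the lowest energy at given total momentum. In a bosonic ring, such states are closely tied to dark solitons and fragmented condensation [1]. For attractive fermions in strictly one dimension, the Bethe ansatz reveals similar physics [2].

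Ebling, Alavi and Brand [3] went beyond one dimension with quantum Monte Carlo calculations for ten fermions on $21\times W$ sites, $W\le 11$. They found that attraction restores a concave dispersion and turns the half-umklapp state into a boosted ground state. They also found two peaks in the pair momentum distribution, and an inertial mass that grows with $W$. They suggested that this growth marks the replacement of a soliton by a vortex pair, but left the question open because it requires higher-order density matrices.

Existing rigorous results do not reach this problem. The Lieb–Liniger and Gross–Pitaevskii (GP) descriptions have been derived for elementary bosons [4,5], and the GP description of pairs has been derived within BCS-type approximations [6]. For the full fermionic problem, Goto recently used spin reflection positivity [7] to show that $M$ pairs have at least $M$ times the two-body energy [8]. That bound does not resolve momentum sectors or the interaction between dimers. Changes from solitons to two-dimensional states have been proved within GP theory on cylinders and strips [9].

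In this paper we start from the Hubbard Hamiltonian and obtain the limiting yrast energies and the pair density matrices of every fixed order. We make no strong-coupling or mean-field assumption. The main tool is a sum-of-squares identity that refines Goto's bound and controls the motion of dimers in an arbitrary state.

Section II introduces the model and states the main theorem. Section III develops the operator method, and Sec. IV proves the theorem. The umklapp points are discussed in Sec. V, and fragmentation, inertial mass and vortices in Sec. VI. Section VII concludes.

## II. System

We take $M\ge2$ fermions of each spin on a periodic lattice with $V=LW$ sites, $L\ge W$. The hopping amplitude, lattice spacing and $\hbar$ equal one. With $D_x=c_{x\downarrow}c_{x\uparrow}$,

$$H=\sum_{q,\sigma}\epsilon(q)c^\dagger_{q\sigma}c_{q\sigma}+U\sum_xD_x^\dagger D_x,\qquad \epsilon(q)=4-2\cos q_1-2\cos q_2 .$$

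Put $\lambda=|U|/2$, and let $\langle\cdot\rangle_q$ denote the Brillouin-zone average. The dimer binding energy $E_b$ and normalized wave function $\varphi$ are given by

$$h=\epsilon+\tfrac12E_b,\qquad \langle h^{-1}\rangle_q=\lambda^{-1},\qquad \varphi(r)=\lambda\sqrt Z\,\langle e^{iqr}h^{-1}\rangle_q,\qquad Z^{-1}=\lambda^2\langle h^{-2}\rangle_q .$$

For every $U<0$, $E_b$ has a positive limit as $W\to\infty$, and $\varphi$ decays exponentially. The dimer mass $m_d$ is defined by

$$t_d=\frac1{2m_d}=\lim_{W\to\infty}\frac{\langle h^{-2}\cos q_1\rangle_q}{2\langle h^{-2}\rangle_q}=\lim_{W\to\infty}\frac12\sum_r\varphi(r)\varphi(r+e_1).$$

We label pair momenta $K=(2\pi k_1/L,\,2\pi k_2/W)$ in the Brillouin zone by $k\in\mathbb Z^2$, and set

$$a=\frac LW,\qquad c=\frac{2\pi a}{\ln W},\qquad \kappa=Mc,\qquad \omega(k)=L^2K^2=4\pi^2(k_1^2+a^2k_2^2).$$

Let $E(p)$ be the lowest energy at longitudinal momentum $2\pi p/L$, with $0\le p\le M$. Let $\Psi$ be a corresponding normalized eigenstate of $H$ and of both lattice translations. The scaled energy per pair is

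$$e_W(p)=\frac{L^2}{Mt_d}\,[E(p)+ME_b].$$

Define $b_x=Z^{-1/2}D_x$ and $b_k=V^{-1/2}\sum_xe^{-iKx}b_x$. Writing $b_{\mathbf k}=b_{k^1}\cdots b_{k^j}$, the $j$-pair density matrix is

$$\Gamma_j(\mathbf k,\mathbf k')=\frac{(M-j)!}{M!}\langle b_{\mathbf k'}\Psi,b_{\mathbf k}\Psi\rangle .$$

Through Fourier series it acts on functions of $j$ points of the unit torus. The pair density of Ref. [3] is $ZVM\,\Gamma_1(k,k)$.

Two limiting models occur. The first is the Lieb–Liniger Hamiltonian for $M$ bosons on the unit circle,

$$H_{\rm LL}=-\sum_i\partial_i^2+2c\sum_{i<j}\delta(s_i-s_j).$$

Its lowest energy at momentum $2\pi p$, known as Lieb's type-II branch [10], is denoted $E_{\rm LL}(p)$. The second is the GP functional on the unit torus,

$$\mathcal E[u]=\int\left(|\partial_1u|^2+a^2|\partial_2u|^2+\kappa|u|^4\right),\qquad \int|u|^2=1,\quad \sum_kk_1|\hat u(k)|^2=\nu .$$

Its minimum $e_{\rm GP}(\nu)$ is attained, by compactness of bounded sets of $H^1$ in $L^4$ and $H^{1/2}$.

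**Theorem 1.** Fix $U<0$ and let $W\to\infty$. The limiting models below are taken at the limiting values of the parameters.

**(i)** Suppose that $M$ and $p$ are fixed and $c$ tends to a limit in $[0,\infty)$. Then $Me_W(p)\to E_{\rm LL}(p)$. Every subsequence has a further subsequence along which $\Gamma_M\to|f\rangle\langle f|$ in trace norm. The function $f$ is independent of the transverse coordinates and is an yrast state of $H_{\rm LL}$.

**(ii)** Suppose that $M\to\infty$, that $a$ and $\kappa$ have finite limits, and that $p/M\to\nu$. Then $e_W(p)\to e_{\rm GP}(\nu)$. Every subsequence has a further subsequence along which, for all $j$,

$$\Gamma_j\to\int|u^{\otimes j}\rangle\langle u^{\otimes j}|\,d\mu(u)$$

in trace norm. Here $\mu$ is a probability measure on the minimizers at momentum $\nu$.

In both cases $M,a\le C\ln W$. Constants $C$ may depend on $U$ and on the bound on $\kappa$. We call a quantity *negligible* if it is $O(W^{-s})$ for some $s>0$. Powers of $M$ and $a$ do not affect this property.

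## III. Operator method

Let $\tilde H=H+\frac12E_b\hat N$, where $\hat N$ counts fermions. For real $f$, write $f^x=f(\cdot-x)$ and $c_\sigma(f)=\sum_yf(y)c_{y\sigma}$. With the heat kernel $f_\tau=e^{-\tau h}\delta_0$, define

$$R_\uparrow(x,\tau)=c_\uparrow(hf_\tau^x)-\lambda c_\downarrow^\dagger(f_\tau^x)D_x,\qquad R_\downarrow(x,\tau)=c_\downarrow(hf_\tau^x)+\lambda c_\uparrow^\dagger(f_\tau^x)D_x .$$

Put $R_{x\sigma}=R_\sigma(x,0)$ and $\mathcal R(\chi)^2=\sum_{x,\sigma}\|R_{x\sigma}\chi\|^2$. Each $R_{x\sigma}$ commutes with every $D_y$. Since $\sum_xD_x^\dagger D_x\le M$, it follows that $\mathcal R(b_k\chi)\le C\sqrt M\,\mathcal R(\chi)$.

**Lemma 1.** We have the identity

$$\tilde H=2\sum_{x,\sigma}\int_0^\infty\!d\tau\left[R_\sigma(x,\tau)^\dagger R_\sigma(x,\tau)+\lambda^2D_x^\dagger c_\sigma^\dagger(f_\tau^x)c_\sigma(f_\tau^x)D_x\right].\tag{1}$$

Moreover, for every vector $\chi$,

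$$\sum_x\|(D_{x+r}-D_x)\chi\|^2\le C|r|^2\mathcal R(\chi)^2,\qquad \mathcal R(\chi)^2\le C\langle\chi,\tilde H\chi\rangle .\tag{2}$$

*Proof.* Expand the squares in (1), using

$$\sum_x\int|hf^x_\tau\rangle\langle hf^x_\tau|\,d\tau=\frac h2,\qquad \int\|f_\tau\|^2d\tau=\frac1{2\lambda},$$

$$\int\left[c_\downarrow(hf^x_\tau)c_\uparrow(f^x_\tau)+c_\downarrow(f^x_\tau)c_\uparrow(hf^x_\tau)\right]d\tau=D_x .$$

The last integrand is a total derivative. The first relation produces the one-body part of $\tilde H$. The cross terms give $-4\lambda D_x^\dagger D_x$. The remaining terms give $2\lambda D_x^\dagger D_x$, because $c(f)c^\dagger(f)+c^\dagger(f)c(f)=\|f\|^2$. This proves (1).

For neighboring sites $x,y$, the canonical anticommutation relations give

$$\{R_{x\uparrow},R_{y\downarrow}\}=\lambda(D_x-D_y).$$

The operators $R_{x\sigma}$ are uniformly bounded, so the first inequality in (2) follows by summing along a path.

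Next,

$$R_\uparrow(x,\tau)=\sum_rf_\tau(r)\left[R_{x+r,\uparrow}+\lambda c^\dagger_{x+r,\downarrow}(D_{x+r}-D_x)\right],\tag{3}$$

and similarly for $R_\downarrow$. For $\tau\le1$, both $\|f_\tau-\delta_0\|_1$ and $\sum_r|r|f_\tau(r)$ are at most $C\tau$. Hence the families $R_\sigma(x,\tau)\chi$ and $R_{x\sigma}\chi$ differ by at most $C\tau\mathcal R(\chi)$ in $\ell^2$. Restricting (1) to a short fixed interval of $\tau$ gives the second inequality. ∎

The next lemma says that, at low energy, each atom belongs to a dimer.

**Lemma 2.** For every $\chi$ we have $c_{x\uparrow}\chi=c_\downarrow^\dagger(\varphi^x)b_x\chi+e_x$, where

$$\sum_x\left(\|e_x\|^2+\|c_\downarrow(\varphi^x)b_x\chi\|^2\right)\le C\mathcal R(\chi)^2 .\tag{4}$$

If $\chi,\chi'$ contain at most $M$ pairs, have norms at most $(\ln W)^C$, and have negligible $\mathcal R$, then

$$\sum_x\left|\langle\chi',n_{x\uparrow}\chi\rangle-\langle b_x\chi',b_x\chi\rangle\right|\quad\text{is negligible.}\tag{5}$$

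*Proof.* The definition of $R_{y\uparrow}$ gives $c_{x\uparrow}=\sum_y(h^{-1})_{xy}(R_{y\uparrow}+\lambda c^\dagger_{y\downarrow}D_y)$. Replace $D_y$ by $D_x$ and use (2) to bound $e_x$. For the other term in (4), use $c_{y\downarrow}D_x=c_{y\downarrow}(D_x-D_y)$. Finally, (5) follows from (4), the relation $c_\downarrow(\varphi^x)c_\downarrow^\dagger(\varphi^x)=1-c_\downarrow^\dagger(\varphi^x)c_\downarrow(\varphi^x)$, and the Cauchy–Schwarz inequality. ∎

By (2), $\sum_kK^2\|b_k\chi\|^2\le C\langle\chi,\tilde H\chi\rangle$. At long wavelengths we can obtain the exact constant.

**Lemma 3.** Fix $0<\delta<1$ and let $\Lambda=W^{-\delta}$. Uniformly over $M$-pair states,

$$t_d\sum_{|K|\le\Lambda}K^2\|b_k\chi\|^2\le(1+o(1))\langle\chi,\tilde H\chi\rangle .$$

*Proof.* Let $(A_if)(r)=f(r-e_i)-f(r+e_i)$ and

$$g_{i\tau}=\left(\tau-\frac1{2h}\right)A_if_\tau .$$

The absolute moments of $f_\tau$ and $g_{i\tau}$ decay exponentially in $\tau$. On $\mathbb Z^2$ one has $r_jf_\tau=\tau A_jf_\tau$. Elementary integrals over $\tau$ then give

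$$\int g_{i\tau}*f_\tau\,d\tau=0,\qquad \int\langle g_{i\tau},g_{j\tau}\rangle d\tau=\int\sum_rr_jg_{i\tau}(r)f_\tau(r)\,d\tau=\alpha\delta_{ij},\tag{6}$$

with $\alpha=\frac12\langle h^{-3}\sin^2q_1\rangle_q=\frac18\langle h^{-2}\cos q_1\rangle_q$. On the torus these relations hold up to exponentially small errors.

Introduce the vectors

$$Y_{ix}=\lambda\sqrt{Z/V}\sum_{|K|\le\Lambda}iK_ie^{iKx}b_k\chi,\qquad \xi(x,\tau)=\sum_{i=1}^2c_\downarrow^\dagger(g^x_{i\tau})Y_{ix},$$

and let $\|Y\|^2=\sum_{i,x}\|Y_{ix}\|^2\le C\langle\tilde H\rangle$. Shifting $Y$ by $r$ changes it by at most $\Lambda|r|\,\|Y\|$. Also,

$$\sum_{i,x}\|c_{x+r,\downarrow}Y_{ix}\|^2\le CM\Lambda^2\|Y\|^2.\tag{7}$$

Indeed, for each occupation-number configuration at most $M$ sites $x$ contribute. A function containing only momenta $|K|\le\Lambda$ has squared supremum at most $C\Lambda^2$ times its squared $\ell^2$ norm.

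Insert (3) into $\sum_x\int\langle\xi,R_\uparrow\chi\rangle d\tau$. In the term containing $R_{x+r,\uparrow}$, replace $Y_{ix}$ by $Y_{i,x+r}$, at cost $O(\Lambda)\langle\tilde H\rangle$. The result vanishes by the first relation in (6).

In the other term, anticommute $c_\downarrow$ past $c^\dagger_\downarrow$. The exchange part is $O(\sqrt M\Lambda)\langle\tilde H\rangle$ by (2) and (7). Expanding $e^{iKr}-1$ and using (6), the contraction equals $(\alpha+o(1))\|Y\|^2$. Likewise, (6) and (7) give $\sum_x\int\|\xi\|^2d\tau=(\alpha+o(1))\|Y\|^2$.

The inequality $\|R_\uparrow\chi\|^2\ge2\operatorname{Re}\langle\xi,R_\uparrow\chi\rangle-\|\xi\|^2$, its counterpart for $\downarrow$, and (1) now yield $(1+o(1))\langle\tilde H\rangle\ge4\alpha\|Y\|^2$. Since $4\alpha\lambda^2Z\to t_d$, the lemma follows. ∎

## IV. Lieb–Liniger and Gross–Pitaevskii limits

Let $\mathcal K_n=\{k:|k|\le n\}$, and let $P_n$ project onto these modes.

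### A. Upper bound

Fix $m$. Let $\Phi$ be a normalized symmetric $M$-boson function on the unit torus, with modes in $\mathcal K_m$ and longitudinal momentum $2\pi p$. We claim that, for fixed small $\eta>0$,

$$Me_W(p)\le(1+o(1))\Big\langle\Phi,\Big[\sum_i\omega(k^i)+\frac{2c}{1-2\eta}\sum_{i<j}\delta(z^i-z^j)\Big]\Phi\Big\rangle+o(1).\tag{8}$$

We use a Jastrow factor, as for bosons [5,11]. Put $\rho=W^\eta$ and $\rho'=W^{1-\eta}$. Let $J(X)$ vanish for $|X|\le4\rho$, equal one for $|X|\ge\rho'$, and be linear in $\ln|X|$ in between. Let $\varphi_\rho$ be $\varphi$ truncated at radius $\rho$ and normalized.

Assign to $\prod_ic^\dagger_{x_i\uparrow}c^\dagger_{y_i\downarrow}|0\rangle$ the amplitude

$$\Theta\prod_i\varphi_\rho(y_i-x_i),\qquad \Theta=\Phi(X_1,\dots,X_M)\prod_{i<j}J(X_i-X_j).$$

Here $X_i$ is the midpoint of pair $i$, and $\Phi$ is rescaled to the $L\times W$ torus. This state has the required momentum. Atoms from different pairs are more than $3\rho$ apart, so each configuration determines its pairing, and a single hop cannot change it. The energy is therefore that of $M$ distinguishable pairs, each with its own two-body Hamiltonian.

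The two-body eigenvalue equation turns this energy into a sum of terms $\varphi_\rho(r)\varphi_\rho(r')|\Delta\Theta|^2$ over hops $r\to r'$. The truncation error is exponentially small in $\rho$. A hop moves $X_i$ by half a site. For each direction there are two kinds of hop, each of total weight $2t_d+o(1)$. We use

$$|\Delta\Theta|\le|\Delta\Phi|+|\Phi|\sum_{j\ne i}|\Delta J(X_i-X_j)|.$$

The marginals of $|\Phi|^2$ in up to three variables, and their derivatives on the unit torus, are bounded by a constant $C_m$. Lattice averages of these trigonometric polynomials equal their integrals.

The terms $|\Delta\Phi|^2$ give the kinetic energy in (8). The terms $|\Phi|^2|\Delta J|^2$ give the contact energy, since $\int|\nabla J|^2=2\pi/\ln(\rho'/4\rho)$. Because $\sum_X|\Delta J|\le C\rho'$, the mixed terms contribute at most

$$C_m\left[M^2\rho'/(WV)+M^3(\rho'/V)^2\right].$$

This is negligible even after multiplication by $L^2$. The squared norm is at least $1-C_mM^2\rho'^2/V$ times its value without $J$. This proves (8).

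In case (i), approximate an yrast state of $H_{\rm LL}$ in $H^1$ by trigonometric polynomials of the same momentum, and let $\eta\to0$. This gives $\limsup Me_W\le E_{\rm LL}$.

In case (ii), approximate a minimizer in $H^1$ by a normalized trigonometric polynomial $u$ with modes in $\mathcal K_m$ and momentum exactly $\nu$. For $\nu=0,1$ the minimizer is a plane wave. Otherwise $k_1$ has nonzero variance, so after truncation the momentum can be corrected by multiplying $\hat u$ by $1+sk_1$ with small $s$.

Take $M'=\lceil(1-\varepsilon)M\rceil$ and decompose $u^{\otimes M'}$ into momentum sectors. The quadratic form in (8) is nonnegative and conserves momentum. By Chebyshev's inequality, some normalized component with $|p'-\nu M'|\le M^{2/3}$ has at most $1+o(1)$ times the mean energy. Put the remaining bosons in the modes $(k_1,m+1)$, $|k_1|\le2$, so that the total momentum is $p$. This costs at most $C_m\varepsilon M$. Letting $\varepsilon,\eta\to0$ and then improving $u$ gives $\limsup e_W\le e_{\rm GP}$.

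In both cases, Lemma 1 now implies

$$\mathcal R(\Psi)^2\le CM/L^2,\qquad \sum_k(1+\omega(k))\|b_k\Psi\|^2\le CM.\tag{9}$$

### B. A bosonic wave function with exact momentum

Let $B_k$ be the Fourier transform of $B_x=c_\downarrow(\varphi^x)c_{x\uparrow}$. Lemma 2 gives

$$\sum_k\|(B_k-b_k)\Psi\|^2\le C\mathcal R(\Psi)^2.\tag{10}$$

The $B_k$ commute with one another and with the $b_k$. Moreover, $[B_k,B_{k'}^\dagger]-\delta_{kk'}$ is a one-body operator with one-particle norm at most $C/V$.

Take $\mathcal K=\mathcal K_{W^{1/8}}$. On states of $l$ pairs define $\mathcal A_l\chi=l^{-1/2}(B_k\chi)_{k\in\mathcal K}$. Let $S$ exchange two momentum labels. The commutator gives

$$\mathcal A_l\mathcal A_l^\dagger=\frac{1+(l-1)\mathcal A_{l-1}^\dagger S\mathcal A_{l-1}}{l}+O(\theta),\qquad \theta=C|\mathcal K|M/V,\tag{11}$$

where the error has norm at most $\theta$. By induction, $\|\mathcal A_l\|^2\le1+l\theta$.

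Set $\chi_M=\Psi$, $\chi_{l-1}=\mathcal A_l\chi_l$ and $r_l=\|\chi_{l-1}\|^2/\|\chi_l\|^2$. These vectors are symmetric in their momentum labels. Combining $\|\chi_{l-1}\|^2\le\|\chi_l\|\,\|\mathcal A_l^\dagger\chi_{l-1}\|$ with (11) gives

$$(l-1)(1-r_{l-1})\le l(1-r_l)+l\theta .$$

By (5), (9) and (10), $1-r_M$ is negligible. Hence so is every $1-r_l$. Thus $F=\chi_0$ is a symmetric $M$-boson function whose norm is one up to a negligible error. Its total $k_1$ is congruent to $p$ modulo $L$, and equals $p$ because $MW^{1/8}\ll L$.

The $j$-body marginal of $F$ is bounded above by the Gram matrix of the components of $\chi_{M-j}$, up to a factor negligibly different from one. Their traces also differ negligibly, so the two matrices are close in trace norm. Using (10), replace each $B_k$ by $b_k$ in this Gram matrix, and use (9) to restore the modes outside $\mathcal K$. This shows that, for fixed $j$, the marginal of $F$ and $\Gamma_j$ are negligibly close in trace norm. The same comparison, with (9) and (10), bounds the mean of $\omega$ per boson in $F$ by $C$.

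Since $\omega(k)\ge4\pi^2|k|^2$, we can pass to a subsequence along which all $\Gamma_j$ converge in trace norm to limits $\gamma_j$, and $a$ converges in $[1,\infty]$.

In case (i), $\gamma_M=|f\rangle\langle f|$ with $f\in H^1$ of momentum $2\pi p$. If $a\to\infty$, then $f$ contains only modes with $k_2=0$.

In case (ii) we use the quantum de Finetti theorem [12]. It states that trace-norm limits of the marginals of $M$-boson states, as $M\to\infty$, have the form $\int|u^{\otimes j}\rangle\langle u^{\otimes j}|d\mu(u)$, with $\mu$ a probability measure on the unit sphere. Here $\int\|u\|^2_{H^1}d\mu<\infty$.

To identify the momentum of $u$, consider the average of $k_1P_n$ over the $M$ bosons in $F$. Its mean absolute deviation from $p/M$ is at most $C/n$. Its moments converge to those of $\langle u,k_1P_nu\rangle$ under $\mu$. Letting $n\to\infty$ shows that $\mu$-almost every $u$ has momentum $\nu$.

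### C. Lower bound

As in Dyson's lemma and its momentum-space version [5,11], we convert high-momentum kinetic energy into an interaction. Here the Pauli principle supplies the hard core.

Fix small $\varepsilon>0$ and put $\delta=\varepsilon^2$. Taking a convex combination of Lemma 3 and (2) gives

$$(1+o(1))\langle\tilde H\rangle\ge\sum_kT(K)\|b_k\Psi\|^2,\qquad T(K)=\begin{cases}(1-\varepsilon)t_dK^2,&|K|\le W^{-\delta},\\ \varepsilon K^2/C,&\text{otherwise.}\end{cases}$$

Fix $m\le n$ with $n\ge\varepsilon^{-2}$, and define

$$G(x)=\frac1V\sum_{k\notin\mathcal K_n}\frac{e^{iKx}}{T(K)} .$$

The sum of $V^{-1}K^{-2}$ over $k_2\ne0$ is at most $(2\pi)^{-1}\ln W+C$. The part with $|K|>W^{-\delta}$ is at most $C\delta\ln W+C$. The row $k_2=0$, $|k_1|>n$ contributes at most $Ca/n$. These estimates and Parseval's identity give, for large $W$ and a suitable $C_1$,

$$G(0)\le\frac1\zeta,\quad \zeta=\frac{2\pi t_d}{(1+C_1\varepsilon)\ln W},\qquad \|G\|_2\le\frac{Ca\sqrt V}{\varepsilon n}.\tag{12}$$

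Consider the vector-valued functions $\psi_x=b_x\Psi$, $w=P_m\psi$ and $\xi_x=n_{x\uparrow}w_x$. Their scalar products include a sum over $x$. Since $n_{x\uparrow}b_x=0$, we have $\langle\xi,\psi\rangle=0$. Completing the square therefore gives

$$\sum_{k\notin\mathcal K_n}T(K)\|b_k\Psi\|^2\ge2\zeta\operatorname{Re}\langle\xi,P_n\psi\rangle-\zeta^2\langle\xi,G*\xi\rangle .\tag{13}$$

The diagonal part of $\zeta^2\langle\xi,G*\xi\rangle$ is at most $\zeta\langle\xi,w\rangle$. By the Cauchy–Schwarz inequality, the off-diagonal part is at most

$$\frac{\zeta^2|\mathcal K_m|}V\sum_{k\in\mathcal K_m}\sum_{x,y}|G(x-y)|\,\|c_{y\uparrow}c_{x\uparrow}b_k\Psi\|^2.\tag{14}$$

Apply Lemma 2 to $\chi=b_k\Psi$. It gives

$$\|c_{y\uparrow}c_{x\uparrow}\chi\|^2\le2\|c_{y\uparrow}b_x\chi\|^2+2\|c_{y\uparrow}e_x\|^2 .$$

The second term contributes at most $CMG(0)\mathcal R(\chi)^2$ to the sum over $x,y$, which is negligible.

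For the first term, work in the occupation-number basis, where at most $M$ sites $y$ contribute. For a scalar function $v$ on the lattice, the Hausdorff–Young and Hölder inequalities give

$$\sum_x|G(x-y)||v(x)|^2\le\|G\|_2\|v\|_4^2\le\frac{Ca}{\varepsilon n}\sum_{k'}(1+\omega(k'))|v_{k'}|^2 .$$

By (9), $\sum_{k'}(1+\omega(k'))\|b_{k'}\chi\|^2\le CM^2$. Thus (14), multiplied by $L^2/(Mt_d)$, is at most $C_m\kappa^2/(\varepsilon n)+o(1)$.

For the main terms, apply (5) to the vectors $b_k\Psi$. This gives

$$\langle\xi,P_n\psi\rangle=\frac{M(M-1)}V\left[\operatorname{tr}(\gamma_2P_m\delta_{12}P_n)+o(1)\right],$$

and the same formula with $n=m$ for $\langle\xi,w\rangle$. Here $\delta_{12}=\delta(z^1-z^2)$ and the projections act on the first boson, so the operator in the trace is bounded. With $\kappa'=\lim(M-1)c$, we obtain

$$\liminf e_W\ge(1-\varepsilon)\operatorname{tr}(\omega P_n\gamma_1)+\frac{\kappa'}{1+C_1\varepsilon}\operatorname{Re}\operatorname{tr}\left[\gamma_2P_m\delta_{12}(2P_n-P_m)\right]-\frac{C_m}{\varepsilon n}.$$

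If $a\to\infty$, the first trace is understood to contain only $k_2=0$.

Now let $n\to\infty$, then $m\to\infty$, then $\varepsilon\to0$. In case (i), either $\kappa'=0$ or $f$ is one-dimensional. In the latter case the interaction converges because restriction to $s_1=s_2$ is continuous on $H^1$. In case (ii), dominated convergence applies by $\|u\|_4^4\le C\|u\|_{H^1}^2\|u\|_2^2$. Hence

$$\liminf e_W\ge\operatorname{tr}(\omega\gamma_1)+\kappa'\operatorname{tr}(\delta_{12}\gamma_2).$$

In case (i), the right side is $M^{-1}\langle f,H_{\rm LL}f\rangle$, plus the transverse kinetic energy if $a$ stays finite. In case (ii) it is $\int\mathcal E[u]\,d\mu$. Comparison with the upper bounds proves convergence of the energies. It also forces $f$ to be transversally constant and minimizing, and $\mu$ to be concentrated on minimizers. This proves Theorem 1. ∎

## V. Umklapp points

For free fermions, $p=M$ is the half-umklapp momentum, at which only one spin component has been boosted. In either limiting model, it corresponds to boosting every boson by one unit. Theorem 1 therefore gives

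$$E(M)-E(0)=(1+o(1))\frac{P^2}{2Mm_d},\qquad P=\frac{2\pi M}L .$$

The ground states of both limiting models are unique up to a phase. Consequently, the limiting pair correlations at $p=M$ are those at $p=0$ shifted by one momentum unit, at every order.

The conversion of the half umklapp into a full umklapp observed in Ref. [3] thus holds in the dilute limit for every $U<0$. The interaction enters the excitation energy only through $m_d$.

## VI. Maxima of the yrast spectrum

### A. Fragmentation and inertial mass

Translation invariance makes $\gamma_1$ diagonal in momentum. Its eigenvalues sum to one and have mean $k_1$ equal to $p/M$ in case (i) and $\nu$ in case (ii). Between the umklapp points this mean is not an integer, so at least two eigenvalues are nonzero. In case (ii), at least two pair modes therefore have occupations proportional to $M$.

For fixed $M$ in the two-dimensional limit $c\to0$, the state is explicit. The inequality $k_1^2\ge k_1$ is saturated only at $k_1=0,1$. Thus exactly $M-p$ dimers occupy $k=(0,0)$ and $p$ dimers occupy $k=(1,0)$.

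First-order perturbation theory about this state, and Girardeau's mapping [10] at large $c$, give

$$E_{\rm LL}(p)-E_{\rm LL}(0)=\begin{cases}4\pi^2p+2c\,p(M-p)+O(c^2),&c\to0,\\ 4\pi^2p(M+1-p)+o(1),&c\to\infty.\end{cases}$$

Both expressions are concave parabolas. Define the inertial mass by the second difference of $E$ with respect to momentum, and take $W\to\infty$ first. Then

$$m_I\simeq-m_d\quad(c\gg1),\qquad m_I\simeq-\frac{2\pi^2m_d}c=-\pi m_d\frac{W\ln W}L\quad(c\ll1).$$

Widening the ring therefore increases $|m_I|$ without bound while the limiting dimer wave function remains transversally constant. An increase of the inertial mass is not, by itself, evidence of vortices.

### B. Solitons and vortex pairs

Vortices do appear when the number of pairs is increased. By Theorem 1(ii), it suffices to examine the GP minimizers. Write $z=(x,y)$ on the unit torus, and let $\mathcal Ju=\operatorname{Im}(\partial_x\bar u\,\partial_yu)$ be the vorticity. Note that $e_{\rm GP}(0)=\kappa$.

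**Theorem 2.** Fix $a\ge1$ and $0<\nu<1$.

**(a)** For sufficiently small $\kappa$, every minimizer is independent of $y$. As $\kappa\to0$, its density approaches the single-notch profile $1+2\sqrt{\nu(1-\nu)}\cos2\pi(x-x_0)$ for some $x_0$.

**(b)** As $\kappa\to\infty$,

$$e_{\rm GP}(\nu)-e_{\rm GP}(0)=(2\pi a+o(1))\ln\kappa .$$

Along subsequences, minimizers satisfy $\mathcal Ju\to\pi(\delta_{z_+}-\delta_{z_-})$. The transverse coordinates of $z_\pm$ divide the circle into arcs of lengths $\nu$ and $1-\nu$.

Part (a) is a torus counterpart of the small-width results in Ref. [9]. Its minimizers are the ring dark solitons of Ref. [1].

*Proof of (a).* The trial function $\sqrt{1-\nu}+\sqrt\nu e^{2\pi ix}$ shows that a minimizer obeys

$$\sum_k(\omega(k)-4\pi^2k_1)|\hat u(k)|^2\le C\kappa .$$

The coefficient vanishes at $(0,0)$ and $(1,0)$ and is at least $(1+|k|^2)/C$ elsewhere. Hence $u$ approaches the trial function in $H^1$, up to a phase and a translation.

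The two constraints are independent because $\nu\notin\mathbb Z$. Thus $u$ is a smooth solution of

$$(\omega(k)-\mu_1k_1-\mu_0)\hat u(k)+2\kappa\widehat{|u|^2u}(k)=0.$$

Evaluating this at the two occupied modes gives $\mu_0=O(\kappa)$ and $\mu_1=4\pi^2+O(\kappa)$. Differentiate the equation in $y$ and pair it with $\partial_yu$:

$$\sum_k(\omega-\mu_1k_1-\mu_0)\,4\pi^2k_2^2|\hat u|^2+2\kappa\int\left[|u|^2|\partial_yu|^2+\tfrac12(\partial_y|u|^2)^2\right]=0 .$$

For small $\kappa$, the coefficient in the sum is positive whenever $k_2\neq0$. Hence $\partial_yu=0$. ∎

*Proof of (b).* For $-1<s<1$, put

$$f_s=e^{2\pi ix}-\exp\frac{\cos2\pi y-s}{a\sqrt{1-s^2}},\qquad v_s=\frac{f_s}{\sqrt{|f_s|^2+1/\kappa}} .$$

The function $f_s$ has two simple zeros. At each, its differential is conformal or anticonformal in $x+iy/a$. Integration in polar coordinates around the zeros gives kinetic energy $2\pi a\ln\kappa+O(1)$. It also gives $\kappa\int(1-|v_s|^2)^2=O(1)$ and $1-\|v_s\|^2=O(\ln\kappa/\kappa)$. These estimates are locally uniform in $s$.

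The phase winds once in $x$ where $\cos2\pi y<s$, and not at all elsewhere. The momentum of $v_s/\|v_s\|$ therefore tends to $1-\pi^{-1}\arccos s$. By continuity, for large $\kappa$ we can choose $s$ so that it equals $\nu$. Thus

$$e_{\rm GP}(\nu)-\kappa\le2\pi a\ln\kappa+C.\tag{15}$$

We now use the theorem of Jerrard and Soner [13]. Suppose that the planar energies

$$I_\ell=\int\left[\tfrac12|\nabla u|^2+\frac{(1-|u|^2)^2}{4\ell^2}\right]$$

are $O(|\ln\ell|)$ as $\ell\to0$. Then a subsequence of the vorticities converges, in the dual norm of Lipschitz functions, to a finite sum $\pi\sum_id_i\delta_{z_i}$ with integers $d_i$. Moreover, $\liminf I_\ell/|\ln\ell|\ge\pi\sum_i|d_i|$. The statement is local and so applies on a torus.

In the coordinates $(x,y/a)$ we have $\mathcal E-\kappa=2aI_\ell$ with $\ell^2=1/(2\kappa)$. Hence (15) gives $\sum_i|d_i|\le2$.

It remains to show that the momentum forces vortices to exist. Define

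$$j(y)=\frac1{2\pi}\int\operatorname{Im}(\bar u\,\partial_xu)\,dx,\qquad Q(y)=\int\left[|\partial_xu|^2+\kappa(1-|u|^2)^2\right]dx .$$

We claim that

$$\operatorname{dist}(j(y),\mathbb Z)\le CQ(y)/\sqrt\kappa .\tag{16}$$

If $|u|\ge\frac12$ on the whole line at height $y$, then $j(y)$ differs from the winding number by at most $\pi^{-1}\int|1-|u|^2|\,|\partial_xu|\,dx$, which proves (16). Otherwise, either $|u|\le\frac34$ throughout the line, or $|u|$ passes from $\frac12$ to $\frac34$. In both cases $Q\ge\sqrt\kappa/C$, so (16) again holds.

We also have $\int j\,dy=\nu$ and $j'=-\pi^{-1}\int\mathcal Ju\,dx$. Convergence of the vorticity against Lipschitz functions therefore gives $j\to j_\infty$ in $L^1$, where $j_\infty'=-\sum_id_i\delta_{y_i}$.

By (15) and (16), $j_\infty$ is integer valued. It is not constant, since its mean is $\nu$. It must therefore have exactly two unit jumps of opposite sign, and equal one on an arc of length $\nu$ and zero elsewhere. This identifies the vortex pair. The Jerrard–Soner inequality with $\sum_i|d_i|=2$ supplies the lower bound matching (15). ∎

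By (16), every transversally constant state of momentum $\nu$ has excitation energy at least $\sqrt\kappa/C$. For large $\kappa$, the vortex pair is therefore far lower in energy than any planar soliton.

## VII. Conclusions

Starting from the attractive Hubbard model, we have derived the limiting yrast spectrum and pair correlations of a dilute Fermi ring at every interaction strength. The results establish, in this limit, the umklapp behavior and fragmentation indicated by the simulations of Ref. [3].

They also answer the vortex question raised there in the dilute regime. At fixed particle number, the crossover to two dimensions changes the inertial mass without creating vortices. At fixed aspect ratio, increasing $M/\ln W$ takes the yrast state from a dark soliton to exactly one vortex–antivortex pair, with transverse separation $\nu W$ in the large-$\kappa$ limit.

Our limits keep $U$ fixed, so the dimers are eventually small compared with their spacing. We have not treated overlapping Cooper pairs or located the onset of vortices at intermediate $\kappa$. The theorems are asymptotic and give no error estimate for a lattice as small as $21\times11$.
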